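\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\sA{\mathscr A}
\def\sC{\mathscr C}
\def\sU{\mathscr U}
\def\div{\operatorname{div}}
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Galois-stable basis and cuspidal divisor classes]{A Galois-stable
basis and cuspidal divisor classes on $X_0(n^2M)$ with $n|24$ and $M$
squarefree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sC(N)(\Q)$ be the group of rational points of the cuspidal subgroup
of $J_0(N)$, and let $\sC_\Q(N)$ consist of the classes of rational
cuspidal divisors of degree $0$. Wang and Yang showed that these groups
coincide if $N=n^2M$ with $n|24$ and $M$ squarefree. We give a short proof,
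based on placing the modular units in a free abelian group with a basis
permuted by the Galois group. With Siegel functions in place of eta
functions, the argument extends to every $N$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $N$. This note concerns the Galois action on the
\emph{modular units} of $X_0(N)$, the functions with no zeros or poles
outside the cusps, and its consequences for the Jacobian $J_0(N)$.

Write $\sC(N)\subseteq J_0(N)$ for the group of classes of divisors of
degree $0$ supported on the cusps. Let $\sC(N)(\Q)$ be the subgroup of
classes fixed by $\mathrm{Gal}(\overline\Q/\Q)$, and $\sC_\Q(N)$ the
subgroup of classes containing a cuspidal divisor that is itself fixed. Then
$$
\sC_\Q(N)\subseteq\sC(N)(\Q)\subseteq J_0(N)(\Q)_{\mathrm{tor}},
$$
the second inclusion by the Manin--Drinfeld theorem. Ribet asked whether
the first inclusion is an equality. Writing $N=n^2M$ with $M$ squarefree,
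we can summarize the earlier answers as follows.
\begin{enumerate}
\item[(a)] Wang and Yang \cite[Theorem 3]{WY} proved the equality for
$n|24$. They first determine which products of the functions
$\eta(m\tau+k/h)$ are modular on $\Gamma_0(N)$, and then construct a
correcting unit for each value of $n$.
\item[(b)] Guo, Yang, Yoo, and Yu \cite{GYYY} proved it for $n$ prime, and
Yoo and Yu \cite{YY} for $n$ odd with at most two prime factors.
\item[(c)] Najman, Nie, Wei, Zhu, and Zou \cite[Theorem 1.1]{N} recently
proved the much stronger result that all three groups are equal for every
$N$. Their proof goes through $X_1(N)$ and uses the Eichler--Shimura
relation and the unbounded denominators theorem of Calegari, Dimitrov, and
Tang. They report that Laurent has also announced a proof using the latter
theorem.
\end{enumerate}

Our purpose is a short proof of (a). Until Section \ref{section: other},
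we assume that $n|24$. Put $e(z)=e^{2\pi iz}$, $q=e(\tau)$,
$K=\Q(e(1/n))$, and $G=\mathrm{Gal}(K/\Q)$. Let $m\ne N$ be a positive
divisor of $N$, and let $x\in\Q/\Z$ have order $h$. Call $(m,x)$
\emph{admissible} if $mh^2|N$, which forces $h|n$, and \emph{reduced} if in
addition $m$ is prime to $N/(mh^2)$. For an admissible pair, set
\begin{equation}\label{eq: F}
F_{m,x}=q^{a_m}\prod_{\substack{j\ge1\\(j,N/m)=1}}
\left(1-e(jx)q^{jm}\right),\qquad a_m=\frac m{24}\prod_{p|N/m}(1-p).
\end{equation}
Let $\sA$ be the multiplicative group generated by these functions, with
$G$ acting on coefficients. Let $\sU$ be the group of modular units on
$X_0(N)$ whose $q$-expansion has leading coefficient $1$.

\begin{Theorem}\label{theorem: basis}
The $F_{m,x}$ with $(m,x)$ reduced form a $\Z$-basis of $\sA$, and $G$
permutes this basis. The group $\sU$ is a subgroup of finite index in $\sA$.
\end{Theorem}

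\begin{Remark}
The functions $F_{m,x}$ and the inclusion $\sU\subseteq\sA$ are due to
\cite{GYYY}. We reprove the inclusion by the leading-coefficient argument
of \cite{WY}, which goes back to Kubert and Lang \cite[Chapter 4]{KL}. The
relation \eqref{eq: distribution} below is from \cite{YY}. These papers
work with bases that $G$ does not preserve, and so must rewrite Galois
conjugates. What appears to be new is that \eqref{eq: distribution}, used
to lower $m$, produces a basis that $G$ does preserve. Eliminating
generators and then counting ranks is modelled on Kubert's treatment of
the universal distribution \cite[Chapter 1]{KL}.
\end{Remark}

From this basis we deduce the theorem of Wang and Yang.

\begin{Theorem}\label{theorem: equality}
If $N=n^2M$ with $n|24$ and $M$ squarefree, then $\sC_\Q(N)=\sC(N)(\Q)$.
\end{Theorem}

\begin{Remark}
We neither use nor reprove the modularity criterion \cite[Theorem 1]{WY}.
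Complex conjugation shows that the only multiplier left to remove is
quadratic, so we never have to compute it. The reduction by two parabolic
matrices in Lemma \ref{lemma: quadratic} is adapted from \cite[\S2]{WY},
and averaging over $G$ is used in \cite{GYYY}. Matching a
Galois-compatible character by an explicit product is also a step in
\cite{N}. Section \ref{section: other}, which is not needed for Theorem
\ref{theorem: equality}, removes the hypothesis $n|24$.
\end{Remark}

\section{Modular units on $X_0(N)$ and the group $\sA$}

The curve $X_0(N)$ has $\nu=\sum_{c|N}\phi((c,N/c))$ cusps, all defined
over $K$ \cite[\S2]{Yoo}. The cusp $\infty$ is rational, and Galois acts
on functions through their $q$-coefficients \cite[Chapter 6]{Shimura}.
Hence the elements of $\sU$ have coefficients in $K$, and $\div$ embeds
$\sU$ equivariantly in the group of cuspidal divisors of degree $0$, which
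has rank $\nu-1$.

By an \emph{eta quotient} (of level $N$) we mean
$E=\prod_{\delta|N}\eta(\delta\tau)^{r_\delta}$ with integers $r_\delta$
of sum $0$. Its coefficients are rational, and $E^{24}$ is a modular unit
whose orders at $\infty$ and $0$ are $\sum\delta r_\delta$ and
$\sum(N/\delta)r_\delta$. We quote Newman's classical criterion, which
holds at every level.

\begin{Lemma}[{\cite[Theorem 1.64]{Ono}}]\label{lemma: Newman}
If both of these sums are divisible by $24$, then
$E(\gamma\tau)=\JS sdE(\tau)$ for all $\gamma=\SM abcd\in\Gamma_0(N)$,
where $s$ is the squarefree part of $\prod\delta^{r_\delta}$.
\end{Lemma}

For $l>1$, put $E_l(\tau)=\prod_{\delta|l}\eta(\delta\tau)^{\mu(\delta)}$,
where $\mu$ is the M\"obius function. This is an eta quotient of level
$l$, and $F_{m,x}$ is a constant multiple of $E_{N/m}(m\tau+x)$.

\begin{Lemma}\label{lemma: modular}
\begin{enumerate}
\item[(a)] If $(m,x)$ is admissible and $f$ is a modular unit on
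$X_0(N/m)$, then $f(m\tau+x)$ is a modular unit on $X_0(N)$.
\item[(b)] Each $F\in\sA$ satisfies $F^{24}\in\sU$ and is invariant under
a congruence subgroup.
\item[(c)] Every eta quotient lies in $\sA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lift $x$ to $\Q$ and let $\alpha=\SM mx01$. For
$\gamma=\SM abcd\in\Gamma_0(N)$,
$$
\alpha\gamma\alpha^{-1}=
\begin{pmatrix}a+cx/m&bm+(d-a)x-cx^2/m\\ c/m&d-cx/m\end{pmatrix}.
$$
Here $h^2|c/m$, and $a\equiv d\pmod h$ because $ad\equiv1\pmod h$ and
$h|24$. So the matrix lies in $\Gamma_0(N/m)$. This proves (a) and, with
$f=E_{N/m}^{24}$, the first part of (b).

By Lemma \ref{lemma: Newman} at level $576l$, the function $E_l(24\tau)$
is invariant under a congruence subgroup. That property survives any
substitution from $\mathrm{GL}_2^+(\Q)$, which gives the rest of (b).

Finally, $F_{m,0}=\prod_{\delta|N/m}
\bigl(\eta(\delta m\tau)/\eta(N\tau)\bigr)^{\mu(\delta)}$, so
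$\eta(m\tau)/\eta(N\tau)\in\sA$ by descending induction on $m$.
\end{proof}

\begin{Lemma}\label{lemma: integral}
The coefficients of any $f\in\sU$ are algebraic integers.
\end{Lemma}

\begin{proof}
For large $k$, the product $f\eta^{24k}$ is a cusp form on $\Gamma_0(N)$.
The space of these forms has a basis with coefficients in $\Z$
\cite[Theorem 3.52]{Shimura}, so $f$ has bounded denominators, and so does
$1/f$. For a finite place $v$ of $K$, let $|f|_v$ be the largest absolute
value of a coefficient of $f$. Gauss's lemma gives $|f|_v|1/f|_v=1$. Both
factors are at least $1$, since the leading coefficients are $1$. Thus
$|f|_v=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: basis}]
An element of $G$ sends $F_{m,x}$ to $F_{m,sx}$ with $s$ prime to $n$, so
it permutes the functions attached to reduced pairs. We prove two claims.

\emph{(a) The reduced pairs number at most $\nu-1$, and their functions
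generate $\sA$.}
For a reduced pair put $c=mh$. Then $(c,N/c)=h$, so $c$ determines $h$ and
$m$, and $c\ne N$. There are $\phi(h)$ choices of $x$, which gives the
bound.

If $(m,x)$ is admissible but not reduced, choose a prime $p$ dividing both
$m$ and $N/(mh^2)$. The $p$ pairs $(m/p,y)$ with $py=x$ are admissible, and
\begin{equation}\label{eq: distribution}
F_{m,x}=\prod_{py=x}F_{m/p,y}.
\end{equation}
Indeed, $N/m$ and $pN/m$ have the same prime factors, $p$ among them. So
$a_m=pa_{m/p}$, the same $j$ occur on both sides, and for each of them
$\prod_y(1-e(jy)q^{jm/p})=1-e(jx)q^{jm}$. Induction on $m$ proves the
claim.

\emph{(b) There are elements $P_1,\dots,P_{\nu-1}$ of $\sA$ such that a
product $\prod P_i^{r_i}$ with $r_i\in\Q$ has algebraic integer
coefficients only if all $r_i\in\Z$.} (Rational powers are defined by the
binomial series.)

Let $h(m)$ be the largest integer whose square divides $N/m$, and take
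the functions
$$
F_{m,k/h(m)},\qquad m|N,\quad m\ne N,\quad 0\le k<\phi(h(m)).
$$
There are $\nu-1$ of them because $\sum_{m|N}\phi(h(m))=\nu$. To check
this identity, note that both sides are multiplicative in $N$, and that
for $N=p^r$ the lists $\lfloor(r-i)/2\rfloor$ and $\min(i,r-i)$,
$0\le i\le r$, agree up to order.

Suppose a product with exponents $r_{m,k}$ has integral coefficients, and
let $m$ be least such that some $r_{m,k}\notin\Z$. Dividing out the
factors with smaller $m$ preserves integrality and leaves a power of $q$
times
$$
1-\Bigl(\sum_kr_{m,k}\zeta^k\Bigr)q^m+\cdots,\qquad\zeta=e(1/h(m)).
$$
This is a contradiction, since these $\zeta^k$ form an integral basis of
$\Q(\zeta)$. So (b) holds.

The $P_i$ are independent: by (b), the exponents in a relation remain
integers after division by any positive integer. Thus $\sA$ has rank at
least $\nu-1$, and the generators in (a) are a basis. Since $\sU$ has rank
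at most $\nu-1$ and contains the $P_i^{24}$, every $f\in\sU$ equals some
$\prod P_i^{r_i}$ with $r_i\in\Q$. Lemma \ref{lemma: integral} and (b)
give $f\in\sA$. The index is finite by Lemma \ref{lemma: modular}(b).
\end{proof}

\section{The equality of $\sC(N)(\Q)$ and $\sC_\Q(N)$}

Take a cuspidal divisor $D$ of degree $0$ whose class is rational. For each
$\sigma\in G$ there is then a unique $u_\sigma\in\sU$ with
$D^\sigma-D=\div u_\sigma$. Our first step is the vanishing of $H^1$ for a
permutation module, written out.

\begin{Lemma}\label{lemma: cocycle}
There is an $F\in\sA$ with $u_\sigma=F^\sigma/F$ for all $\sigma\in G$.
\end{Lemma}

\begin{proof}
As $\sU$ has rank $\nu-1$, we have $rD=\div f$ for some $r\ge1$ and
$f\in\sU$. Write $f=\prod_BB^{e_B}$ in the basis of Theorem
\ref{theorem: basis}. Since $f^\sigma/f=u_\sigma^r$ is an $r$th power in
$\sA$, the residue of $e_B$ modulo $r$ is constant on each $G$-orbit. Put
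$F=\prod_BB^{\lfloor e_B/r\rfloor}$. Then $G$ fixes $f/F^r$, so
$(F^\sigma/F)^r=u_\sigma^r$, and $\sA$ is torsion-free.
\end{proof}

Fix this $F$. Theorem \ref{theorem: equality} will follow from the
statement
\begin{equation}\label{eq: goal}
F^3/E\in\sU\quad\text{for some eta quotient }E.
\end{equation}
Indeed, $G$ fixes $E$, so the unit $g=F^3/E$ satisfies
$g^\sigma/g=u_\sigma^3$. Hence $3D-\div g$ is a rational divisor, and
$3[D]\in\sC_\Q(N)$. Also
$|G|\,[D]=\bigl[\sum_\sigma D^\sigma\bigr]\in\sC_\Q(N)$. Since
$|G|=\phi(n)$ is a power of $2$, we get $[D]\in\sC_\Q(N)$.

To prove \eqref{eq: goal} we need one more lemma. By Lemma
\ref{lemma: modular}(b), each $H\in\sA$ satisfies
$H(\gamma\tau)=\chi_H(\gamma)H(\tau)$ for a character $\chi_H$ of
$\Gamma_0(N)$, and $H\in\sU$ exactly when $\chi_H=1$. Let
$o(H)\in(\Z/24\Z)^2$ be $24$ times the pair of orders of $H$ at $\infty$
and $0$. Write $\overline H$ for the series with complex conjugate
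coefficients.

\begin{Lemma}\label{lemma: quadratic}
Let $H\in\sA$ satisfy $o(H)=0$ and $\overline H/H\in\sU$. Then
$\chi_H\SM abcd=\JS td$ for a squarefree $t\ge1$ such that the
discriminant of $\Q(\sqrt t)$ divides $N$.
\end{Lemma}

\begin{proof}
As $o(H)=0$, the character $\chi_H$ is trivial on $T=\SM1101$ and
$T'=\SM10N1$. By Lemma \ref{lemma: modular}(b), it is also trivial on
$\Gamma(R)$ for some multiple $R$ of $N$.

Let $\SM abcd\in\Gamma_1(N)$. Left multiplication by $T$ adds $c$ to $a$,
and left multiplication by $T'$ adds $Na$ to $c$. Using powers of
$T,T',T,T'$ in turn, we arrange that $(a,R)=1$, then that $c\equiv N$,
then that $a\equiv1$, and finally that $c\equiv0$, all modulo $R$. The
result is congruent to a power of $T$. So $\chi_H$ is trivial on
$\Gamma_1(N)$, and $\chi_H\SM abcd=\psi(d)$ for a Dirichlet character
$\psi$ modulo $N$. It is even because $-I$ acts trivially.

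Since $\overline H(\tau)=\overline{H(-\bar\tau)}$, we have
$$
\chi_{\overline H}\SM abcd=\overline{\chi_H\SM a{-b}{-c}d}
=\overline{\psi(d)}.
$$
Now $\overline H/H\in\sU$ gives $\psi=\overline\psi$, and every even real
character modulo $N$ has the stated form.
\end{proof}

\subsection{Case $n$ odd}
Each $F_{m,0}$ is an eta quotient, so it suffices to show that
$(F_{m,x}/F_{m,0})^3\in\sU$ when $x$ has order $3$. In that case $9$
divides $l=N/m$. By Lemma \ref{lemma: Newman},
$$
v(\tau)=\prod_{\delta|l,\ 3\nmid\delta}
\left(\frac{\eta(9\delta\tau)}{\eta(\delta\tau)}\right)^{3\mu(\delta)}
$$
is a modular unit on $X_0(l)$. The product $E_l^3v$ involves only functions
$\eta(\delta\tau)$ with $3|\delta$, so translation by $x$ multiplies it by
a constant. Therefore $(F_{m,x}/F_{m,0})^3$ is a constant multiple of
$v(m\tau)/v(m\tau+x)$, which is a modular unit by Lemma
\ref{lemma: modular}(a).

\subsection{Case $n$ even}\label{subsection: even}
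Here $4|N$. For a prime $p|N$ we have
\begin{equation}\label{eq: orders}
o\left(\frac{\eta(p\tau)}{\eta(\tau)}\right)=(p-1)\left(1,-\frac Np\right),
\qquad
o\left(\frac{\eta(N\tau/p)}{\eta(N\tau)}\right)=(p-1)\left(-\frac Np,1\right).
\end{equation}
For $p=2$ these vectors have odd determinant, so their triples generate
$3(\Z/24\Z)^2$. Hence there is an eta quotient $E$ such that $H=F^3/E$ has
$o(H)=0$. Moreover $\overline H/H=(\overline F/F)^3\in\sU$ by Lemma
\ref{lemma: cocycle}. Lemma \ref{lemma: quadratic} now gives
$\chi_H=\JS td$, and $4t|N$ because $4|N$. Put
$$
\theta(\tau)=\frac{\eta(2\tau)^5}{\eta(\tau)^2\eta(4\tau)^2}.
$$
For the eta quotient $\theta(t\tau)/\theta(\tau)$, both sums in Lemma
\ref{lemma: Newman} vanish and $s=t$. So
$H\cdot\theta(\tau)/\theta(t\tau)\in\sU$. This establishes
\eqref{eq: goal}, and with it Theorem \ref{theorem: equality}. \qed

\section{The levels $n^2M$ with $n\nmid24$}\label{section: other}

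We close by showing that the same method gives $\sC_\Q(N)=\sC(N)(\Q)$ for
every $N$, without the tools used in \cite{N}.

For arbitrary $n$, replace $e(jx)$ in \eqref{eq: F} by $e(j^*x)$, where
$jj^*\equiv1\pmod{N/m}$. (This changes nothing if $n|24$.) The result is
the function $F_{m,k}$ of \cite{GYYY}, where $x=k/h(m)$. We use three of
its basic properties.
\begin{enumerate}
\item[(i)] Some power of it is a modular unit on $X_0(N)$
\cite[Lemma 2.4]{GYYY}.
\item[(ii)] It is an eta quotient or, up to a constant, a product of Siegel
functions of a multiple of $\tau$. Hence it is invariant under a
congruence subgroup \cite[Chapter 2]{KL}.
\item[(iii)] If $h_\delta$ denotes the order of $\delta x$, then
\cite[Corollary 2.7]{GYYY} reads
$$
o(F_{m,x})=\sum_{\delta|N/m}\mu(\delta)
\left(\delta m,\ \frac N{\delta mh_\delta^2}\right).
$$
The entries are integers when $\delta$ is squarefree.
\end{enumerate}
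With (i) and (ii) in place of Lemma \ref{lemma: modular}(b), and a suitable
power in place of the $24$th, the proofs of Theorem \ref{theorem: basis}
and Lemmas \ref{lemma: integral}--\ref{lemma: quadratic} apply as they
stand. It remains to find an eta quotient $E$ with $F/E\in\sU$, for then
$D-\div(F/E)$ is rational.

First we find $E$ with $o(E)=o(F)$. We may work separately modulo $8$ and
modulo $3$; let $p$ be $2$ or $3$ accordingly. If $p^2|N$, the vectors
\eqref{eq: orders} have determinant prime to $p$, so eta quotients realize
every value. If $p^2\nmid N$, then every $h_\delta$ is prime to $p$, so
$h_\delta^2\equiv1$ and $o(F_{m,x})\equiv o(F_{m,0})$ by (iii). Thus $E$
exists, and Lemma \ref{lemma: quadratic} shows that $H=F/E$ has character
$\JS td$.

Next we find an eta quotient with this character. If $4|N$, take
$\theta(t\tau)/\theta(\tau)$ as in \S\ref{subsection: even}. Otherwise
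$t|N$ and $t\equiv1\pmod4$. By Lemma \ref{lemma: Newman}, we may take
$(\eta(t\tau)/\eta(\tau))^3$ if $t\equiv1\pmod8$. If $t\equiv5\pmod8$, we
may take
$$
\left(\frac{\eta(t\tau)}{\eta(\tau)}\right)^3
\left(\frac{\eta(p\tau)}{\eta(\tau)}\right)^6
$$
for any prime $p\equiv3\pmod4$ dividing $N$. Such a prime must exist. If
it did not, there would be a $d$ with $N|d^2+1$, and
$\SM{-d}{-1}{d^2+1}d\in\Gamma_0(N)$ would fix a point of the upper
half-plane. Since $H$ does not vanish there, we would get
$$
1=\JS td=\prod_{p|t}\JS dp=\prod_{p|t}(-1)^{(p-1)/4}=(-1)^{(t-1)/4}=-1.
$$
In every case, dividing $H$ by the chosen eta quotient gives an element of
$\sU$, as required. \qed

\end{document}
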